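\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Rmq}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dB}{\dot{\mathbb{B}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\ddj}{\dot\Delta_j}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}

\title[Partially dissipative systems: a short proof]{A short proof of global
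existence for partially dissipative hyperbolic systems with low frequencies
in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crin-Barat and Danchin proved that a class of partially dissipative symmetric
hyperbolic systems is globally well-posed for small data with low frequencies
in $\dB^{d/p}_{p,1}$ and high frequencies in $\dB^{d/2+1}_{2,1}$, uniformly in
the relaxation parameter. We give a short proof of the full theorem. A single
matrix inequality governs both frequency regimes. It survives complex
perturbations of the low frequencies, so Cauchy's inequalities turn it into an
$L^p$ bound. The high frequencies then require one elementary commutator
estimate and no paraproduct. As by-products, the frequency threshold need not
be small, and uniqueness holds among all bounded Lipschitz solutions. We also
recover the relaxation limit of the damped Euler equations, with its rate.
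\end{abstract}

\maketitle

\section*{Introduction}

This note is about the quasilinear system
\begin{equation}\label{eq:V}
\pa_tV+\sum_{k=1}^dA^k(V)\pa_kV+\frac{LV}{\e}=0,
\qquad (t,x)\in\R_+\times\R^d,\quad d\geq1.
\end{equation}
Here $V$ takes its values in $\R^n$, the matrices $A^k(V)$ are symmetric and
affine in $V$, and $\e>0$ is a relaxation time. The constant matrix $L$ damps
some components of $V$ and leaves the others untouched. The guiding example is
the Euler system with friction
\begin{equation}\label{eq:euler}
\pa_t\rho+\dive(\rho v)=0,\qquad
\pa_t(\rho v)+\dive(\rho v\otimes v)+\nabla P(\rho)+\frac{\rho v}{\e}=0,
\end{equation}
where $P(\rho)=A\rho^\gamma$, $A>0$ and $\gamma>1$. On the time scale $1/\e$,
its density is approximately governed by the porous medium equation
\begin{equation}\label{eq:PM}
\pa_t\cN-\Delta P(\cN)=0.
\end{equation}

Smooth solutions of \eqref{eq:V} exist for a short time \cite{Kato,Majda}.
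Shizuta and Kawashima \cite{SK} isolated a coupling condition, denoted (SK),
under which the damping reaches every component. Under this condition and
suitable structural assumptions, small perturbations of an equilibrium are
global: see Yong \cite{Yong} and Beauchard and Zuazua \cite{BZ} for Sobolev
data, Bianchini, Hanouzet and Natalini \cite{BHN} for the large time behavior,
and Xu and Kawashima \cite{XK} for data with critical regularity.

After treating the one-dimensional case \cite{CBD1} and the $L^2$ framework
\cite{CBD2}, Crin-Barat and Danchin showed in \cite{CBD3} that the frequencies
below $1/\e$ may be measured in $\dB^{d/p}_{p,1}$ for a range of $p\geq2$.
Their bounds are uniform in $\e$ and lead to an error of order $\e$ between
\eqref{eq:euler} and \eqref{eq:PM}. The linear part of this $L^p$ theory is
revisited in Danchin's survey \cite{Dan}. Shou, Xu and Zhang \cite{SXZ} have
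since studied balance laws with an entropy, under a different assumption on the
low frequencies. For the Euler system, other exponents are reached by
Crin-Barat and Song \cite{CBS} and by Zhang, Sui and Li \cite{ZSL}.

The proof in \cite{CBD3} rewrites the low frequencies as a parabolic system
coupled with a damped equation, and absorbs the coupling by lowering the
frequency threshold. For the high frequencies, it combines the functional of
\cite{BZ} with hybrid $L^p$--$L^2$ estimates drawn from Bony's decomposition.
Uniqueness requires a second round of estimates in another hybrid space.
Decoupling unknowns and special hybrid product laws are also the tools of
\cite{SXZ,ZSL}.

Our purpose is to prove the theorem of \cite{CBD3} with much less.
\begin{itemize}
\item We bound the semigroup of the \emph{whole} linearized system in $L^p$
directly from an energy inequality, used at complex frequencies. There is no
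parabolic subsystem, no spectral decomposition and no condition on the
threshold. The same inequality handles the high frequencies.
\item The nonlinear analysis rests on the fact that $\dB^{d/p}_{p,1}$ is an
algebra and on one commutator estimate, which is checked on a pair of dyadic
blocks by H\"older's inequality.
\item The passage to the limit and the uniqueness proof take place in the
space of bounded Lipschitz functions.
\end{itemize}
The only results taken for granted are the textbook facts listed at the
beginning of the Appendix.

Several ideas are borrowed. The functional setting, the rescaling in $\e$ and
the role of $\pa_tV_2$ as a damped mode (with $V_2$ the damped components) are
due to Crin-Barat and Danchin \cite{CBD1,CBD2,CBD3}. Lemma~\ref{l:H} is the
simplest instance of the compensating functions of \cite{SK,BZ}. Complex
frequencies are familiar in the study of Green functions, where they go with
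expansions of the eigenvalues \cite{LZ,BHN,MN}, and perturbing a coercivity
inequality by a complex shift is in the spirit of Davies' method for heat
kernels \cite{Davies}. The passage from symbol bounds to $L^p$ bounds is that of
\cite[Lemma 2.4]{BCD}, and uniqueness is the classical weighted energy argument.
For the relaxation limit we follow \cite{CBD3}, with power series in place of
composition estimates.

Section~\ref{s:hyp} contains the statements and Section~\ref{s:ideas} the two
linear lemmas on which everything rests. Global well-posedness is proved in
Section~\ref{s:GWP} and the relaxation limit in Section~\ref{s:lim}. The
commutator estimate is in the Appendix.

\section{Assumptions and results}\label{s:hyp}

Fix $\bar V\in\ker L$. The perturbation $Z\triangleq V-\bar V$ solves
\begin{equation}\label{eq:Z}
\pa_tZ+\sum_{k=1}^dA^k(\bar V+Z)\pa_kZ+\frac{LZ}{\e}=0,\qquad Z|_{t=0}=Z_0.
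\end{equation}
We split vectors as $Z=(Z_1,Z_2)\in\R^{n_1}\times\R^{n_2}$, and matrices into
the corresponding blocks. The assumptions are those of \cite{CBD3}.
\begin{enumerate}
\item[(H1)] $A^k(\bar V+Z)=\bar A^k+\wt A^k(Z)$ is symmetric, and $\wt A^k$ is
linear.
\item[(H2)] $LZ=(0,L_2Z_2)$, where $(L_2y|y)\geq\kappa_0|y|^2$ on $\R^{n_2}$ for
some $\kappa_0>0$. The matrix $L_2$ need not be symmetric.
\item[(H3)] $\bar A^k_{1,1}=0$, and $\wt A^k_{1,1}(Z)$ depends only on $Z_2$.
\item[(SK)] For $\xi\in\R^d\setminus\{0\}$, no eigenvector of
$M(\xi)\triangleq\sum_k\xi_k\bar A^k$ lies in $\ker L$.
\end{enumerate}
Throughout the paper,
\begin{equation}\label{eq:p}
2\leq p\leq4\ \text{ if }\ d\leq4,\qquad
2\leq p\leq\frac{2d}{d-2}\ \text{ if }\ d\geq5.
\end{equation}
If $p^*$ is defined by $1/p+1/p^*=1/2$, this says that $p^*\geq\max(p,d)$.

Let $\chi\in\cC_c^\infty(B(0,4/3);[0,1])$ be equal to $1$ on $\bar B(0,3/4)$. The
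dyadic block $\ddj\triangleq\chi(2^{-j-1}D)-\chi(2^{-j}D)$ localizes the
frequencies in the annulus
$$\Gamma_j\triangleq\bigl\{\tfrac34\,2^j\leq|\xi|\leq\tfrac83\,2^j\bigr\}.$$
As in \cite{BCD}, $\mathcal S'_h$ is the set of tempered distributions $z$ such
that $\chi(2^{-j}D)z\to0$ in $L^\infty$ as $j\to-\infty$, and $\dB^s_{q,1}$
consists of the $z\in\mathcal S'_h$ for which
$\|z\|_{\dB^s_{q,1}}\triangleq\sum_j2^{js}\|\ddj z\|_{L^q}$ is finite. Given a
threshold $J\in\Z$, we put $z^\ell\triangleq\sum_{j<J}\ddj z$,
$z^h\triangleq\sum_{j\geq J}\ddj z$ and, with the same overlap as in \cite{CBD3},
$$\|z\|^\ell_{\dB^s_{q,1}}\triangleq\sum_{j\leq J+1}2^{js}\|\ddj z\|_{L^q},\qquad
\|z\|^h_{\dB^s_{q,1}}\triangleq\sum_{j\geq J}2^{js}\|\ddj z\|_{L^q}.$$
Norms in time are taken over $\R_+$, or over $[0,T]$ if they carry the index $T$.
We abbreviate
$$B\triangleq\dB^{\frac dp}_{p,1}.$$

\begin{Thm}\label{t:main}
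Assume {\rm(H1)--(H3)}, {\rm(SK)} and \eqref{eq:p}, and let $k_0\in\Z$ be
arbitrary. There are $\alpha_0,C>0$ with the following property. Let $\e>0$ and
$J\triangleq\lfloor-\log_2\e\rfloor+k_0$. If $Z_0\in\mathcal S'_h$ satisfies
$$I_0\triangleq\|Z_0\|^\ell_{B}+\e\|Z_0\|^h_{\dB^{\frac d2+1}_{2,1}}\leq\alpha_0,$$
then \eqref{eq:Z} has a global solution with $Z^\ell\in\cC_b(\R_+;B)$,
$Z^h\in\cC_b(\R_+;\dB^{\frac d2+1}_{2,1})$ and
\begin{multline}\label{eq:main}
\|Z\|^\ell_{L^\infty(B)}+\e\|Z\|^h_{L^\infty(\dB^{\frac d2+1}_{2,1})}
+\e\|Z\|^\ell_{L^1(\dB^{\frac dp+2}_{p,1})}+\|Z\|^h_{L^1(\dB^{\frac d2+1}_{2,1})}
+\|Z_2\|^\ell_{L^1(\dB^{\frac dp+1}_{p,1})}\\
+\|\pa_tZ\|_{L^1(B)}+\e^{-\frac12}\|Z_2\|_{L^2(B)}
+\e^{\frac12}\|\nabla Z\|_{L^2(B)}\leq CI_0.
\end{multline}
For every $T>0$, it is the only solution that is bounded and Lipschitz on
$[0,T]\times\R^d$.
\end{Thm}

\begin{Rmq}
This contains \cite[Theorem 1.1]{CBD3}, which asserts the result for one
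suitable $k_0$. Indeed, the damped mode of that statement is
$$W_\e\triangleq\frac{Z_2}\e+\sum_{k=1}^dL_2^{-1}\bigl(A^k_{2,1}(V)\pa_kZ_1
+A^k_{2,2}(V)\pa_kZ_2\bigr)=-L_2^{-1}\pa_tZ_2,$$
so \eqref{eq:main} gives $\|W_\e\|_{L^1(B)}\lesssim I_0$. Moreover, for any
solution in the space of \cite{CBD3}, the functions $Z$ and $\nabla Z$ are
bounded, and so is $\pa_tZ$ by the equation. Our uniqueness statement therefore
applies to it.
\end{Rmq}

We turn to \eqref{eq:euler}. Fix $\bar\rho>0$, set
$\check\gamma\triangleq(\gamma-1)/2$ and
$c\triangleq\check\gamma^{-1}\sqrt{P'(\rho)}$, and let $\bar c$ be the value of
$c$ at $\bar\rho$. Then $\check\gamma c\nabla c=\rho^{-1}\nabla P(\rho)$, and the
system takes the symmetric form
\begin{equation}\label{eq:cv}
\pa_tc+v\cdot\nabla c+\check\gamma c\dive v=0,\qquad
\pa_tv+v\cdot\nabla v+\check\gamma c\nabla c+\frac v\e=0.
\end{equation}
The next two statements correspond to Theorems 1.2 and 1.3 of \cite{CBD3}.

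\begin{Thm}\label{t:euler}
Theorem~\ref{t:main} applies to \eqref{eq:cv} with $Z=(c-\bar c,v)$. In addition,
\begin{equation}\label{eq:darcy}
\|\e^{-1}v+\check\gamma c\nabla c\|_{L^1(B)}\leq CI_0.
\end{equation}
\end{Thm}

\begin{Thm}\label{t:relax}
There are $\alpha_1,C>0$, independent of $\e$, such that the following holds if
$I_0+\|\cN_0-\bar\rho\|_B\leq\alpha_1$. Equation \eqref{eq:PM} with datum $\cN_0$
has a unique solution such that $\cN-\bar\rho$ is small in
$\cC_b(\R_+;B)\cap L^1(\R_+;\dB^{\frac dp+2}_{p,1})$. If $(\rho,v)$ is the
solution of Theorem~\ref{t:euler} and
$(\wt\rho,\wt v)(t,x)\triangleq(\rho,\e^{-1}v)(\e^{-1}t,x)$, then
\begin{multline*}
\|\wt\rho-\cN\|_{L^\infty(\dB^{\frac dp-1}_{p,1})}
+\|\wt\rho-\cN\|_{L^1(\dB^{\frac dp+1}_{p,1})}
+\Bigl\|\wt v+\frac{\nabla P(\wt\rho)}{\wt\rho}\Bigr\|_{L^1(B)}\\
\leq C\Bigl(\|\rho_0-\cN_0\|_{\dB^{\frac dp-1}_{p,1}}+\e I_0\Bigr).
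\end{multline*}
\end{Thm}

\section{The ideas of the proofs}\label{s:ideas}

For $\e=1$, the linearized system is $\pa_tZ+E(D)Z=0$, with
$$E(\xi)\triangleq iM(\xi)+L.$$
This symbol makes sense for all $\xi\in\CC^d$. We write $(\cdot|\cdot)$ for the
Hermitian product.

\subsection{A Lyapunov matrix}

Since $M_{1,1}=0$, one corrector is enough to make the dissipation visible on
all components.

\begin{Lem}\label{l:H}
There are $\kappa>0$ and Hermitian matrices $H(\xi)$, continuous in
$\xi\in\R^d$, such that for all $z\in\CC^n$,
\begin{gather}
|H(\xi)-I|\leq\frac{|\xi|}{1+|\xi|^2}\leq\frac12,\label{eq:H1}\\
\re\bigl(E(\xi)z\,|\,H(\xi)z\bigr)\geq
\kappa\Bigl(|z_2|^2+\frac{|\xi|^2}{1+|\xi|^2}|z|^2\Bigr).\label{eq:H2}
\end{gather}
\end{Lem}

\begin{proof}
Let $\beta\triangleq M_{2,1}(\xi)$, so that $M_{1,2}(\xi)=\beta^{T}$. If
$\beta y=0$, then $(y,0)$ lies in $\ker M(\xi)\cap\ker L$. By (SK), $\beta$ is
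thus injective for $\xi\neq0$, and $|\beta z_1|\gtrsim|\xi||z_1|$ by compactness
of the sphere. The map $Kz\triangleq(-i\beta^Tz_2,\,i\beta z_1)$ is Hermitian, and
\begin{align*}
\re(Ez|Kz)&=|\beta z_1|^2-|\beta^Tz_2|^2
+\re\bigl((iM_{2,2}+L_2)z_2\,|\,i\beta z_1\bigr)\\
&\geq\tfrac12|\beta z_1|^2-C(1+|\xi|^2)|z_2|^2.
\end{align*}
Since $\re(Ez|z)\geq\kappa_0|z_2|^2$, the matrix
$H\triangleq I+\eta(1+|\xi|^2)^{-1}K$ has the required properties if $\eta>0$ is
small enough.
\end{proof}

\subsection{Low frequencies: complex perturbation}

An energy inequality at real frequencies gives $L^2$ bounds only. If it persists
on a complex neighborhood of size $|\xi|$, it also controls the derivatives of
the symbol, and hence gives $L^p$ bounds. The condition $M_{1,1}=0$ ensures that
it does.

\begin{Lem}\label{l:Lp}
There are $\kappa_1,C>0$ such that, if $j<0$ and $u\in L^p$ has its spectrum in
$\Gamma_j$, then
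$$\|e^{-tE(D)}u\|_{L^p}\leq Ce^{-\kappa_12^{2j}t}\|u\|_{L^p}
\qquad\text{for all }t\geq0.$$
\end{Lem}

\begin{proof}
Let $\xi\in\R^d$ with $0<|\xi|\leq2$, and $\zeta\in\CC^d$ with
$\max_k|\zeta_k|\leq\delta|\xi|$. By $M_{1,1}(\zeta)=0$ and \eqref{eq:H1},
$$\bigl|\bigl(M(\zeta)z\,|\,H(\xi)z\bigr)\bigr|
\lesssim|\zeta|\bigl(|z||z_2|+|\xi||z|^2\bigr)
\lesssim\delta\bigl(|z_2|^2+|\xi|^2|z|^2\bigr).$$
As $E(\xi+\zeta)=E(\xi)+iM(\zeta)$, we can fix $\delta>0$ so small that
\eqref{eq:H2} gives
$$\re\bigl(E(\xi+\zeta)z\,|\,H(\xi)z\bigr)\geq\frac{\kappa}{10}|\xi|^2|z|^2
\geq\kappa'|\xi|^2\bigl(H(\xi)z|z\bigr),\qquad\kappa'\triangleq\frac\kappa{15}.$$
Differentiating $(H(\xi)z|z)$ along the solutions of $z'+E(\xi+\zeta)z=0$, we get
$|e^{-tE(\xi+\zeta)}|\leq\sqrt3\,e^{-\kappa'|\xi|^2t}$. The matrix on the left is
holomorphic in $\zeta$, so Cauchy's inequalities yield
\begin{equation}\label{eq:cauchy}
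|\pa_\xi^\alpha e^{-tE(\xi)}|\leq C_\alpha|\xi|^{-|\alpha|}e^{-\kappa'|\xi|^2t},
\qquad0<|\xi|\leq2.
\end{equation}
Take a smooth $\psi$ supported in $\{1/2\leq|\xi|\leq3\}$ and equal to $1$ on
$\Gamma_0$, and put $\mu(\xi)\triangleq\psi(\xi)e^{-tE(2^j\xi)}$. By
\eqref{eq:cauchy}, the derivatives of $\mu$ of order at most $d+1$ are bounded by
$Ce^{-\kappa'2^{2j}t/4}$. Integrating by parts, we get the same bound for
$(1+|x|)^{d+1}|\mathcal F^{-1}\mu(x)|$, hence for $\|\mathcal F^{-1}\mu\|_{L^1}$.
Since $e^{-tE(D)}u=\mu(2^{-j}D)u$, Young's inequality concludes.
\end{proof}

\subsection{High frequencies: pairs of blocks}

At high frequencies we differentiate $(H(D)\ddj Z|\ddj Z)_{L^2}$ in time. This
produces commutators $[\ddj,a]\nabla b$, to be bounded in $L^2$ although the low
frequencies of $a$ and $b$ are only controlled in $L^p$. All our norms are
$\ell^1$ sums over the blocks, so it suffices to treat the case where $a$ and $b$
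are single blocks. The basic bound for the commutator is
$2^{-j}\|\nabla a\|_{L^q}\|\nabla b\|_{L^r}$ with $1/q+1/r=1/2$. It is symmetric
in $a$ and $b$, so it does not matter which of the two has the higher frequency.
This is why no paraproduct is needed in Lemma~\ref{l:com}.

\section{Global well-posedness in the \texorpdfstring{$L^p$}{Lp} framework}
\label{s:GWP}

We prove Theorem~\ref{t:main}. The function $Z(2^{-J}t,2^{-J}x)$ solves
\eqref{eq:Z} with $L/\e$ replaced by $\theta L$, where
$\theta\triangleq2^{-J}/\e\in[2^{-k_0},2^{1-k_0})$. This dyadic dilation moves
the threshold to $0$. Up to powers of $\theta$, it turns $I_0$ and each term of
\eqref{eq:main} into the same expression with $\e=1$. Our constants depend on
$L_2$ only through $\kappa_0$ and an upper bound for $|L_2|$, so they are uniform
in $\theta$. We may therefore assume that
$$\e=1\quad\text{and}\quad J=0.$$

Define
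$$[z]_j\triangleq\begin{cases}2^{j\frac dp}\|\ddj z\|_{L^p}&\text{if }j<0,\\
2^{j(\frac d2+1)}\|\ddj z\|_{L^2}&\text{if }j\geq0,\end{cases}
\qquad\|z\|_{X_s}\triangleq\sum_{j\in\Z}\min(1,2^{js})[z]_j$$
for $s=0,1,2$, and let $X_0$ be the space of all $z\in\mathcal S'_h$ with
$\|z\|_{X_0}<\infty$. These norms decrease with $s$, and
$\|z\|_{X_1}^2\leq\|z\|_{X_0}\|z\|_{X_2}$ by the Cauchy--Schwarz inequality.
Bernstein's inequalities give
\begin{equation}\label{eq:emb}
\begin{gathered}
\|z\|_{L^\infty}\lesssim\|z\|_B\lesssim\|z\|_{X_0},\qquad
\|\nabla z\|_B+\|\nabla z^\ell\|_B\lesssim\|z\|_{X_1},\\
\|\nabla^2z^\ell\|_B+\|\nabla z^h\|_B\lesssim\|z\|_{X_2}.
\end{gathered}
\end{equation}
For $q\geq p$, they also bound $\|\nabla\ddj z\|_{L^q}$ by $C2^{j(1-d/q)}[z]_j$ if
$j<0$, and by $C2^{-jd/q}[z]_j$ if $j\geq0$. Hence
\begin{equation}\label{eq:Lq}
\|\nabla\ddj z\|_{L^q}\lesssim[z]_j\qquad
\text{for all }j\in\Z\text{ and }\max(p,d)\leq q\leq\infty.
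\end{equation}

\subsection{A priori estimates}

We write the system as
\begin{equation}\label{eq:F}
\pa_tZ+iM(D)Z+LZ=F\triangleq-\sum_{k=1}^d\wt A^k(Z)\pa_kZ,
\end{equation}
and introduce two functions of time:
$$\cE\triangleq\|Z\|_{X_0},\qquad
\cD\triangleq\|Z\|_{X_2}+\|Z_2\|_{X_1}+\|\pa_tZ\|_B.$$
In this subsection $Z$ is a solution in
$\cC([0,T];H^{d+3})\cap\cC^1([0,T];H^{d+2})$ such that $\cE\leq1$. Thus $\cE$ and
$\cD$ are continuous, and each $\ddj Z$ is $\cC^2$ in time with values in
$L^2\cap L^\infty$.

\begin{Prop}\label{p:apriori}
There are $\eta_0\in(0,1]$ and $C_0\geq1$, independent of $T$, such that if
$\cE\leq\eta_0$ on $[0,T]$, then
\begin{equation}\label{eq:apriori}
\sum_{j\in\Z}\sup_{[0,T]}\,[Z]_j+\int_0^T\cD\leq C_0\|Z_0\|_{X_0}.
\end{equation}
\end{Prop}

We first estimate $F$. Its second component contains terms of the type
$Z_1\nabla Z_1$, for which we have no bound in $L^1(B)$. One more derivative, in
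space or in time, restores the integrability.

\begin{Lem}\label{l:F}
At each time,
\begin{gather}
\|F\|_B+\|\pa_tZ\|_B\lesssim\cE,\qquad
\|Z_2\|_B^2+\|\nabla Z\|_B^2\lesssim\cE\cD,\label{eq:F1}\\
\|F_1\|_B+\sum_{j\in\Z}\min(1,2^j)\,2^{j\frac dp}\|\ddj F\|_{L^p}
+\sum_{j<0}\,[\pa_tF]_j\lesssim\cE\cD.\label{eq:F2}
\end{gather}
\end{Lem}

\begin{proof}
We use \eqref{eq:emb} and the fact that $B$ is an algebra. First,
$$\|F\|_B\lesssim\|\nabla Z\|_B\lesssim\|Z\|_{X_1}
\leq\min\bigl(\cE,\sqrt{\cE\cD}\,\bigr).$$
Then \eqref{eq:F} gives $\|\pa_tZ\|_B\lesssim\cE$, and therefore
$\|\pa_tZ\|_B\lesssim\sqrt{\cE\cD}$. Solving \eqref{eq:F} for $LZ$, we get
$\|Z_2\|_B\lesssim\sqrt{\cE\cD}$. This proves \eqref{eq:F1}. By (H3), it follows
that
$$\|F_1\|_B\lesssim\|Z_2\|_B\|\nabla Z_1\|_B+\|Z\|_B\|\nabla Z_2\|_B\lesssim\cE\cD.$$
The second term of \eqref{eq:F2} is at most a constant times
\begin{multline*}
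\sum_k\Bigl(\|\nabla(\wt A^k(Z)\pa_kZ^\ell)\|_B+\|\wt A^k(Z)\pa_kZ^h\|_B\Bigr)\\
\lesssim\|Z\|_{X_1}^2+\|Z\|_{X_0}\|Z\|_{X_2}\lesssim\cE\cD.
\end{multline*}
Finally,
$$-\pa_tF=\sum_k\Bigl(\pa_k\bigl(\wt A^k(Z)\pa_tZ\bigr)-\wt A^k(\pa_kZ)\pa_tZ
+\wt A^k(\pa_tZ)\pa_kZ\Bigr).$$
The outer derivative costs a factor $2^j\leq1$ on the blocks with $j<0$. So the
last term of \eqref{eq:F2} is bounded by
$C(\|Z\|_B+\|\nabla Z\|_B)\|\pa_tZ\|_B\lesssim\cE\cD$.
\end{proof}

\subsubsection{Low frequencies}

Fix $j<0$. Put $\lambda\triangleq2^j$, $z\triangleq\ddj Z$ and
$f\triangleq\ddj F$, and let $\|\cdot\|_*$ be the norm of $L^1(0,T;L^p)$. We
claim that
\begin{equation}\label{eq:low}
\lambda^2\|z\|_*+\lambda\|z_2\|_*+\|\pa_tz\|_*\lesssim R_j,
\end{equation}
where
$$R_j\triangleq\|z(0)\|_{L^p}+\|f(0)\|_{L^p}+\|f_1\|_*+\lambda\|f\|_*+\|\pa_tf\|_*.$$
Set $g\triangleq(0,L_2^{-1}f_2)$. Then
$$\bigl(\pa_t+E(D)\bigr)(z-g)=(f_1,0)-\pa_tg-iM(D)g.$$
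Duhamel's formula and Lemma~\ref{l:Lp} give $\lambda^2\|z-g\|_*\lesssim R_j$,
whence $\lambda^2\|z\|_*\lesssim R_j$.

The other two bounds are read off the equations
\begin{equation}\label{eq:blocks}
\pa_tz_1=f_1-iM_{1,2}(D)z_2,\qquad(\pa_t+L_2)z_2=f_2-\bigl(iM(D)z\bigr)_2.
\end{equation}
Since $|e^{-tL_2}|\leq e^{-\kappa_0t}$, we have
\begin{equation}\label{eq:ode}
\|u\|_*\lesssim\|u(0)\|_{L^p}+\|(\pa_t+L_2)u\|_*.
\end{equation}
Taking $u=\lambda z_2$ gives $\lambda\|z_2\|_*\lesssim R_j$. Then
\eqref{eq:blocks} shows that $\|\pa_tz_1\|_*+\lambda\|\pa_tz\|_*\lesssim R_j$ and
$\|\pa_tz(0)\|_{L^p}\lesssim R_j$. Taking now $u=\pa_tz_2$ in \eqref{eq:ode}, we
find
$$\|\pa_tz_2\|_*\lesssim\|\pa_tz(0)\|_{L^p}+\|\pa_tf\|_*+\lambda\|\pa_tz\|_*
\lesssim R_j,$$
and \eqref{eq:low} is proved.

\subsubsection{High frequencies}

Fix $j\geq0$. The block $z\triangleq\ddj Z$ satisfies
\begin{equation}\label{eq:loc}
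\pa_tz+E(D)z=-G-r_j,
\end{equation}
where $G\triangleq\sum_k\wt A^k(Z)\pa_kz$ and
$r_j\triangleq\sum_k[\ddj,\wt A^k(Z)]\pa_kZ$. The matrices $\wt A^k(Z)$ are
symmetric, so an integration by parts gives
$$|\re(G|z)_{L^2}|\lesssim\|\nabla Z\|_{L^\infty}\|z\|_{L^2}^2.$$
By \eqref{eq:H1}, $|H-I|\lesssim2^{-j}$ on $\Gamma_j$, and therefore
$$|(G\,|\,H(D)z-z)_{L^2}|\lesssim\|Z\|_{L^\infty}\|z\|_{L^2}^2.$$
Let $\cL\triangleq(H(D)z|z)_{L^2}\simeq\|z\|^2_{L^2}$. Taking the scalar product
of \eqref{eq:loc} with $H(D)z$ and using \eqref{eq:H2} with $|\xi|\geq3/4$, we
obtain
$$\frac12\frac{d\cL}{dt}+\frac\kappa3\|z\|_{L^2}^2
\leq C\cE\|z\|_{L^2}^2+C\|r_j\|_{L^2}\|z\|_{L^2}.$$
If $\eta_0$ is small, the first term on the right is absorbed. Divide by
$\sqrt{\cL+\sigma}$, integrate in time and let $\sigma\downarrow0$. This gives
\begin{equation}\label{eq:high}
\sup_{[0,T]}\,[Z]_j+\int_0^T[Z]_j\lesssim[Z_0]_j
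+\int_0^T2^{j(\frac d2+1)}\|r_j\|_{L^2}.
\end{equation}
Moreover, Lemma~\ref{l:com} and the linearity of $\wt A^k$ yield
\begin{equation}\label{eq:rj}
\sum_{j\geq0}2^{j(\frac d2+1)}\|r_j\|_{L^2}\lesssim\|Z\|_{X_0}\|Z\|_{X_2}
\leq\min(\cE^2,\cE\cD).
\end{equation}

\subsubsection{Closing the estimates}

Sum \eqref{eq:low}, multiplied by $2^{jd/p}$, over $j<0$, and \eqref{eq:high}
over $j\geq0$. Two parts of the left side of \eqref{eq:apriori} are still
missing, and they are supplied by
\begin{align*}
\sup_{[0,T]}\,[Z]_j&\leq[Z_0]_j+\int_0^T[\pa_tZ]_j&&\text{for }j<0,\\
2^{j\frac dp}\|\ddj\pa_tZ\|_{L^p}&\lesssim[Z]_j+2^{j\frac dp}\|\ddj F\|_{L^p}
&&\text{for }j\geq0,
\end{align*}
the latter coming from \eqref{eq:F}. By Lemma~\ref{l:F} and \eqref{eq:rj}, we
arrive at
$$\sum_{j\in\Z}\sup_{[0,T]}\,[Z]_j+\int_0^T\cD
\leq C\|Z_0\|_{X_0}+C\int_0^T\cE\cD.$$
Choosing $\eta_0\leq1/(2C)$ proves Proposition~\ref{p:apriori}.\qed

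\subsection{Existence}

\subsubsection*{Step 1: Smooth solutions.}
For $N\geq1$, let
$$Z_0^N\triangleq\chi(2^{-N}\cdot)\;e^{2^{-N}\Delta}Z_0\in\cC_c^\infty(\R^d).$$
As $Z_0$ is bounded and Lipschitz, $Z_0^N\to Z_0$ locally uniformly. The heat
flow does not increase the $X_0$ norm, and by scaling
$$\|\chi(2^{-N}\cdot)\|_{X_0}\leq\|\chi\|_B+2^{-N}\|\chi\|_{\dB^{\frac d2+1}_{2,1}}.$$
Since $X_0$ is an algebra (Lemma~\ref{l:com}), we get
$\|Z_0^N\|_{X_0}\leq C_1I_0$ with $C_1$ independent of $N$.

Choose $\alpha_0$ such that $C_0C_1\alpha_0<\eta_0$, and let $Z^N$ be the maximal
$H^{d+3}$ solution with datum $Z_0^N$. By Proposition~\ref{p:apriori}, the
continuous function $\|Z^N(t)\|_{X_0}$ never reaches $\eta_0$. Hence $Z^N$ and
$\nabla Z^N$ remain bounded and $Z^N$ is global. With obvious notation,
\begin{equation}\label{eq:unif}
\sum_{j\in\Z}\sup_{\R_+}\,[Z^N]_j+\int_0^\infty\cD^N\leq C_0C_1I_0.
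\end{equation}

\subsubsection*{Step 2: Passage to the limit.}
By \eqref{eq:emb} and \eqref{eq:F1}, the sequence $(Z^N)$ is bounded in
$W^{1,\infty}(\R_+\times\R^d)$. A subsequence thus converges locally uniformly to
a bounded Lipschitz function $Z$ with $Z(0)=Z_0$. For each $t$,
$\nabla Z^N(t)\to\nabla Z(t)$ weakly-$*$ in $L^\infty$, and so
$$\pa_tZ^N(t)\longrightarrow-\sum_kA^k(\bar V+Z(t))\pa_kZ(t)-LZ(t)
\quad\text{weakly-$*$ in }L^\infty.$$
Therefore $Z$ solves \eqref{eq:Z}. As $\ddj$ has an integrable kernel, $\ddj Z^N$
and $\ddj\pa_tZ^N$ converge pointwise to $\ddj Z$ and $\ddj\pa_tZ$. By Fatou's
lemma, $Z$ satisfies \eqref{eq:unif}. It also inherits the bound
$$\|Z_2\|_{L^2(B)}+\|\nabla Z\|_{L^2(B)}\lesssim I_0,$$
which holds for $Z^N$ by \eqref{eq:F1} and \eqref{eq:unif}. This is
\eqref{eq:main}, because the two overlapping blocks $j=0,1$ obey
$\|\ddj Z\|_{L^p}\lesssim[Z]_j$.

\subsubsection*{Step 3: Continuity in time.}
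Let $q\triangleq\max(p,d)<\infty$. By \eqref{eq:Lq}, $(\nabla Z^N)$ is bounded in
$L^\infty(\R_+;L^q)$, so $\nabla Z$ belongs to that space. By the equation,
$Z(t)-e^{-tL}Z_0\in L^q$, and thus $Z(t)\in\mathcal S'_h$.

For fixed $j$, the maps $t\mapsto\ddj Z^N(t)$ are Lipschitz, uniformly in $N$,
with values in $L^p$ if $j<0$ (by \eqref{eq:F1}) and in $L^2$ if $j\geq0$ (by
\eqref{eq:loc} and \eqref{eq:rj}). By Fatou's lemma, so is $t\mapsto\ddj Z(t)$.
Since $\sum_j\sup_{\R_+}[Z]_j<\infty$, we conclude that $Z\in\cC_b(\R_+;X_0)$.
This gives the stated continuity of $Z^\ell$ and $Z^h$.

\subsection{Uniqueness}

Let $Z$ and $Z'$ be bounded Lipschitz solutions on $[0,T]\times\R^d$ with the same
datum. Their difference $U\triangleq Z-Z'$ satisfies
$$\pa_tU+\sum_kA^k(\bar V+Z)\pa_kU+LU=-\sum_k\wt A^k(U)\pa_kZ'.$$
The weight $w(x)\triangleq e^{-|x|}$ is integrable and $|\nabla w|\leq w$. Take
the scalar product with $2wU$, integrate by parts and use $(LU|U)\geq0$:
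\begin{align*}
\frac d{dt}\int w|U|^2&\leq\sum_k\int\Bigl(\bigl(\pa_k(wA^k(\bar V+Z))\,U\,|\,U\bigr)
-2w\bigl(\wt A^k(U)\pa_kZ'\,|\,U\bigr)\Bigr)\\
&\leq C\int w|U|^2.
\end{align*}
By Gronwall's lemma, $U=0$. Theorem~\ref{t:main} is proved.\qed

\section{The Euler system and its relaxation limit}\label{s:lim}

\subsection{Proof of Theorem~\ref{t:euler}}

For \eqref{eq:cv} we have $\bar V=(\bar c,0)$, $L_2=I_d$ and
$$A^k(c,v)=\begin{pmatrix}v^k&\check\gamma c\,e_k^T\\
\check\gamma c\,e_k&v^kI_d\end{pmatrix},$$
so (H1)--(H3) hold. Condition (SK) follows from
$M(\xi)(1,0)=(0,\check\gamma\bar c\,\xi)$. By Bernstein's inequalities and
$2^{-J}\simeq\e$, the bound \eqref{eq:main} implies
\begin{equation}\label{eq:eulerB}
\|(c-\bar c,v)\|_{L^\infty(B)}+\|(\nabla v,\pa_tv)\|_{L^1(B)}
+\e^{\frac12}\|\nabla c\|_{L^2(B)}\lesssim I_0.
\end{equation}
Since $\e^{-1}v+\check\gamma c\nabla c=-\pa_tv-v\cdot\nabla v$, we get
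\eqref{eq:darcy}.\qed

\subsection{Proof of Theorem~\ref{t:relax}}

Let $\cA\subset L^\infty(\R_+;B)$ and $\cA'\subset\cC_b(\R_+;B)$ be defined by the
norms
$$\|u\|_{\cA}\triangleq\|u\|_{L^\infty(B)}+\|\nabla u\|_{L^2(B)},\qquad
\|u\|_{\cA'}\triangleq\|u\|_{L^\infty(B)}+\|\nabla^2u\|_{L^1(B)}.$$
By interpolation $\cA'\hookrightarrow\cA$, and by Leibniz' rule both spaces are
Banach algebras. Hence a convergent power series with no constant term maps
small elements of either space to elements whose norm is at most proportional to
theirs. Put $\nu\triangleq P'(\bar\rho)$ and
$Q(r)\triangleq P(\bar\rho+r)-P(\bar\rho)-\nu r$. Then
$$Q(r)-Q(r')=\Phi(r,r')(r-r'),$$
where $\Phi$ is analytic near the origin and $\Phi(0,0)=0$.

For $r'\triangleq\cN-\bar\rho$, equation \eqref{eq:PM} reads
$$r'(t)=e^{\nu t\Delta}(\cN_0-\bar\rho)
+\int_0^te^{\nu(t-s)\Delta}\Delta Q(r'(s))\,ds.$$
By \eqref{eq:heat}, the right side is a contraction on a small ball of $\cA'$ if
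$\alpha_1$ is small. This gives $\cN$, with $\|r'\|_{\cA'}\lesssim\alpha_1$.

Next, let $r\triangleq\wt\rho-\bar\rho$ and
$\wt W\triangleq\wt v+\wt\rho^{\,-1}\nabla P(\wt\rho)$. The density is an analytic
function of $c$ near $\bar c$. After the change of time, \eqref{eq:eulerB} and
\eqref{eq:darcy} therefore give
$$\|r\|_{\cA}\lesssim I_0\quad\text{and}\quad\|\wt W\|_{L^1(B)}\lesssim\e I_0.$$
The mass equation is $\pa_t\wt\rho-\Delta P(\wt\rho)=-\dive(\wt\rho\,\wt W)$. So
$u\triangleq\wt\rho-\cN=r-r'$ solves
$$\pa_tu-\nu\Delta u=\Delta(\phi u)-\dive(\wt\rho\,\wt W),\qquad
\phi\triangleq\Phi(r,r'),\quad\|\phi\|_{\cA}\lesssim\alpha_1.$$
We may assume that $u(0)\in\dB^{\frac dp-1}_{p,1}$. By \eqref{eq:heat},
$$Y_T\triangleq\|u\|_{L^\infty_T(\dB^{\frac dp-1}_{p,1})}
+\|u\|_{L^1_T(\dB^{\frac dp+1}_{p,1})}
\lesssim\|u(0)\|_{\dB^{\frac dp-1}_{p,1}}+\e I_0+\|\nabla(\phi u)\|_{L^1_T(B)}.$$
The right side is finite for $T<\infty$, because $\phi u\in\cA$. By interpolation,
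$$\|\nabla(\phi u)\|_{L^1_T(B)}\lesssim\|\phi\|_{L^\infty(B)}\|\nabla u\|_{L^1_T(B)}
+\|\nabla\phi\|_{L^2(B)}\|u\|_{L^2_T(B)}\lesssim\alpha_1Y_T.$$
This term is absorbed for small $\alpha_1$, and it remains to let $T\to\infty$.\qed

\section{Appendix}

We have used the following standard facts.
\begin{enumerate}
\item[(a)] \emph{Bernstein's inequalities} \cite[Lemma 2.1]{BCD}. If $u$ has its
spectrum in $\Gamma_j$ and $1\leq q\leq r\leq\infty$, then
$\|u\|_{L^r}\lesssim2^{jd(1/q-1/r)}\|u\|_{L^q}$ and
$\|\nabla u\|_{L^q}\simeq2^j\|u\|_{L^q}$.
\item[(b)] $B$ is a Banach space embedded in $L^\infty$, and
$\|ab\|_B\lesssim\|a\|_B\|b\|_B$ \cite[Chap.~2]{BCD}.
\item[(c)] \emph{Local existence} (\cite{Kato}, \cite[Chap.~2]{Majda},
\cite[Chap.~4]{BCD}). If $Z_0\in H^s$ with $s>d/2+1$, the symmetric system
\eqref{eq:Z} has a maximal solution in
$\cC([0,T^*);H^s)\cap\cC^1([0,T^*);H^{s-1})$. If $Z$ and $\nabla Z$ are bounded on
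$[0,T^*)\times\R^d$, then $T^*=\infty$.
\item[(d)] \emph{Heat equation} (\cite[Chaps.~2--3]{BCD}; needed only for
Theorem~\ref{t:relax}). For $\nu>0$ and $s\leq d/p$, if $u(0)\in\dB^s_{p,1}$ and
$f\in L^1_T(\dB^s_{p,1})$, the solution of $\pa_tu-\nu\Delta u=f$ is continuous in
time with values in $\dB^s_{p,1}$ and, uniformly in $T$,
\begin{equation}\label{eq:heat}
\|u\|_{L^\infty_T(\dB^s_{p,1})}+\|u\|_{L^1_T(\dB^{s+2}_{p,1})}
\lesssim\|u(0)\|_{\dB^s_{p,1}}+\|f\|_{L^1_T(\dB^s_{p,1})}.
\end{equation}
\end{enumerate}

It remains to prove the commutator estimate. This is the only place where the
condition $p^*\geq\max(p,d)$ is needed.

\begin{Lem}\label{l:com}
For all $a,b\in X_0$,
\begin{equation}\label{eq:com}
\sum_{j\geq0}2^{j(\frac d2+1)}\|[\ddj,a]\nabla b\|_{L^2}
\lesssim\|a\|_{X_0}\|b\|_{X_2}+\|a\|_{X_2}\|b\|_{X_0}.
\end{equation}
Moreover, $\|ab\|_{X_0}\lesssim\|a\|_{X_0}\|b\|_{X_0}$.
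\end{Lem}

\begin{proof}
Let $a_m\triangleq\dot\Delta_ma$, $b_{m'}\triangleq\dot\Delta_{m'}b$ and
$\bar m\triangleq\max(m,m')$. If $h_j$ is the kernel of $\ddj$, then
$$[\ddj,a_m]\nabla b_{m'}(x)
=\int h_j(y)\bigl(a_m(x-y)-a_m(x)\bigr)\nabla b_{m'}(x-y)\,dy.$$
Let $1/q+1/r=1/2$. Since
$\|a_m(\cdot-y)-a_m\|_{L^q}\leq|y|\,\|\nabla a_m\|_{L^q}$, the $L^2$ norm of this
function is at most $C2^{-j}\|\nabla a_m\|_{L^q}\|\nabla b_{m'}\|_{L^r}$. It
vanishes for $j\geq\bar m+3$, because $\Gamma_j$ then misses the spectra of
$b_{m'}$ and $a_m\nabla b_{m'}$. Hence
$$S_{m,m'}\triangleq\sum_{j\geq0}2^{j(\frac d2+1)}\|[\ddj,a_m]\nabla b_{m'}\|_{L^2}
\lesssim2^{\bar m\frac d2}\|\nabla a_m\|_{L^q}\|\nabla b_{m'}\|_{L^r},$$
and $S_{m,m'}=0$ unless $\bar m\geq-2$.

If $\bar m\geq0$, put a factor of index $\bar m$ in $L^2$ and the other one in
$L^\infty$. If $\bar m\in\{-2,-1\}$, put a factor of index $\bar m$ in $L^p$ and
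the other one in $L^{p^*}$. In both cases, Bernstein's inequality for the first
factor and \eqref{eq:Lq} for the second give $S_{m,m'}\lesssim[a]_m[b]_{m'}$. The
series $\sum a_m$ and $\sum b_{m'}$ converge in $W^{1,\infty}$, so the left side of
\eqref{eq:com} is at most
$$\sum_{m,m'}S_{m,m'}\lesssim\|a\|_{X_0}\sum_{m'\geq-2}[b]_{m'}
+\|b\|_{X_0}\sum_{m\geq-2}[a]_m.$$
This proves \eqref{eq:com}.

For the product, (b) and \eqref{eq:emb} take care of the blocks $j<0$. For
$j\geq0$, we have $[ab]_j\lesssim2^{jd/2}\|\ddj\nabla(ab)\|_{L^2}$ and
$$\ddj\nabla(ab)=a\nabla\ddj b+b\nabla\ddj a+[\ddj,a]\nabla b+[\ddj,b]\nabla a.$$
The first two terms contribute $\|a\|_{L^\infty}[b]_j+\|b\|_{L^\infty}[a]_j$, and
the last two are summed by \eqref{eq:com}.
\end{proof}

\end{document}
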